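\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\z}{{\bf Z}}
\newcommand{\q}{{\bf Q}}
\newcommand{\qp}{{\bf Q}_p}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\fp}{{\bf F}_p}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\Res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Local pro-$p$ Galois groups as retracts of
Galois groups unramified outside $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Galois group of the maximal pro-$p$ extension $\Omega_L$ of a number
field $L$ unramified outside $p$ receives, for each prime $v$ above $p$, a
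homomorphism
\[
  \iota_v \colon G_{L_v}(p) \to \Gal(\Omega_L/L)
\]
from the maximal pro-$p$ quotient of the absolute Galois group of $L_v$.
We prove, for odd primes $p$, that every finite extension of $\qp$ occurs as
a completion $L_v$ for which $\iota_v$ has a left inverse.  In other words,
the maximal pro-$p$ extension of a $p$-adic field is defined over a number
field.

Our point of departure is Sharifi's article \cite{sharifi}, which ties the
Galois action on the pro-$p$ fundamental group of
${\bf P}^1 \setminus \{0,1,\infty\}$ to the existence of a free quotient of
$\Gal(\Omega_L/L)$ of rank $(p+1)/2$ for $L = \q(\zeta_p)$.  What stands in
the way of such a quotient is the presence of relations arising from class
groups.  Relations of the same kind obstruct the construction of a
homomorphism from $\Gal(\Omega_L/L)$ to any infinite pro-$p$ group, and they
do so at infinitely many stages.  We make no attempt to remove them.  Instead,
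we enlarge the base field until the relations are few and their quadratic
terms are nondegenerate.  Every obstruction after the second can then be
cancelled by a change at the preceding stage, with no further extension of
the base.

Throughout, $p$ is an odd prime.  Our main result is the following.

\begin{theorem} \label{descent}
  Let $k$ be a finite extension of $\qp$, and let $\tilde{k}/k$ be a Galois
  extension whose Galois group has an open pro-$p$ subgroup.  Then there exist
  a number field $L$, dense in $k$, and a Galois extension $M/L$ unramified
  outside $p$ such that
  \[ M \otimes_L k \cong \tilde{k}. \]
\end{theorem}

Thus $\Gal(M/L)$ is equal to a decomposition group and is isomorphic to
$\Gal(\tilde{k}/k)$.  For finite extensions this follows from Krasner's
lemma, and finer statements are known \cite[Proposition 3.2]{calegari}, but
the field $L$ obtained in that way depends on the finite extension.  The
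content of Theorem \ref{descent} is that one number field serves for an entire
infinite tower.  It is an analogue in mixed characteristic of the theorems of
Harbater \cite{harbater} and of Katz and Gabber \cite{katz}, by which the
Galois group of a local field of characteristic $p$ is a retract of the
fundamental group of ${\bf G}_m$.

As in the work of Katz and Gabber, one obtains a functorial extension of
local representations to global ones.  Let $\G_L$ denote the Galois group of
the maximal extension of $L$ unramified outside $p$ and $\infty$.

\begin{cor} \label{functor}
  Let $k'/k$ be a finite Galois extension of finite extensions of $\qp$, and
  consider the continuous representations of $G_k$, over any fixed topological
  ring, on which $G_{k'}$ acts through a pro-$p$ group.  There exist a number
  field $L$ dense in $k$, depending only on $k'/k$, and an exact, fully
  faithful tensor functor from these representations to representations of
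  $\G_L$ whose composite with restriction to $G_k$ is the identity.
  In particular, the universal framed deformation ring of any mod $p$
  representation of $G_k$ is a retract of that of a mod $p$ representation
  of some $\G_L$.
\end{cor}

No hypothesis of $p$-adic Hodge theory, and none on the residual image, is
involved.  For pro-$p$ groups, we can also treat several primes at once.

\begin{theorem} \label{several}
  Let $k_1,\ldots,k_s$ be finite extensions of $\qp$, let $P$ be a finitely
  generated pro-$p$ group, and let $r_i \colon G_{k_i} \to P$ be continuous
  homomorphisms.  Then there exist a number field $L$, distinct primes $v_i$
  of $L$ with $L_{v_i} \cong k_i$, and a continuous homomorphism
  $\rho \colon \Gal(\Omega_L/L) \to P$ whose restriction to $G_{L_{v_i}}$ is
  conjugate to $r_i$ for each $i$.
\end{theorem}

\begin{cor} \label{retract}
  For any finite extensions $k_1,\ldots,k_s$ of $\qp$, there is a number field
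  $L$ with distinct primes $v_i$ such that $L_{v_i} \cong k_i$ and the
  homomorphism
  \[ G_{k_1}(p) * \cdots * G_{k_s}(p) \to \Gal(\Omega_L/L) \]
  from the free pro-$p$ product has a left inverse.
\end{cor}

The closest earlier results known to us are those of Kuz'min and Wingberg
(see \cite{wingberg} and \cite[\S X.9]{nsw}).  They determine when
$\Gal(\Omega_L/L)$ is itself a local Galois group or a free product of such
groups with a free group, which happens only under vanishing conditions on
class groups.  Injectivity of local Galois groups in Galois groups with
restricted ramification is known much more widely \cite{cc,schmidt}, but it
does not provide a retraction.

Several of our tools have precedents.  Correcting a lift at an earlier stage
in order to continue it is a theme of the relative deformation theory of
Fakhruddin, Khare and Patrikis \cite{fkp}, which extends the method of
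Ramakrishna \cite{ram}.  That method annihilates obstructions by letting the
lift ramify at auxiliary primes.  This is not open to us, since $G_k(p)$ has
no room for tame inertia, and our auxiliary primes ramify only in the base
field.  Tame base changes that leave an obstruction group unchanged appear in
the work of Gras and Jaulent \cite{gj}, of Ozaki \cite{ozaki}, and of Hajir,
Maire and Ramakrishna \cite{hmr}.  The free modules of Lemma \ref{free} play
the part of the Minkowski units of the last two articles.  The use of the
Chebotarev density theorem to prescribe cup products goes back to Labute
\cite{labute} and Schmidt \cite{schmidt}.

\section{Construction of the base changes} \label{constr}

All cochains and homomorphisms are continuous, and dimensions are taken over
$\fp$.  A set of primes of a number field is identified with the set of primes
above it in any finite extension.  For a number field $F$ and a finite set $S$
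of finite primes not above $p$, let $\G_{F,S}$ be the Galois group of the
maximal extension of $F$ unramified outside $S$, $p$ and $\infty$.  For each
finite prime $v$, we fix a map to $\G_{F,S}$ from the absolute Galois group
$G_v$ of $F_v$.

Let $Z$ be a set of primes, each lying in $S$ or above $p$.  We denote by
$H^i_Z(\G_{F,S},W)$ the cohomology of a module $W$ relative to the groups
$G_v$ with $v \in Z$.  A cocycle is a pair $(c,(c_v)_{v \in Z})$ in which $c$
is an $i$-cocycle on $\G_{F,S}$ and $c_v$ is a cochain on $G_v$ with
$dc_v = c|_{G_v}$.  There is an exact sequence
\begin{equation} \label{les}
  \bigoplus_{v \in Z} H^{i-1}(G_v,W) \xrightarrow{\partial}
  H^i_Z(\G_{F,S},W) \to H^i(\G_{F,S},W) \to
  \bigoplus_{v \in Z} H^i(G_v,W).
\end{equation}
We use Poitou--Tate duality in the following form
\cite[Theorem 6.3.4]{nekovar}.  Let $Z$ and $Z'$ partition the primes in $S$
or above $p$, let $W$ be finite and killed by $p^e$, and set
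$W^* = \Hom(W,\mu_{p^e})$.  Then the cup product
\begin{equation} \label{pt}
  H^i_Z(\G_{F,S},W) \times H^{3-i}_{Z'}(\G_{F,S},W^*) \to
  H^3_{Z \cup Z'}(\G_{F,S},\mu_{p^e}) \cong \z/p^e
\end{equation}
is a perfect pairing.  Here $H^3(\G_{F,S},\mu_{p^e}) = 0$, and the last
isomorphism is induced through $\partial$ by the sum of the local invariants.

Fix a finite group $Q$, and set $\Lambda = \fp[Q]$.  Let $K$ be a totally
imaginary number field and $K'/K$ a Galois extension with group $Q$,
unramified outside $p$.  Let $\Sigma$ be a nonempty set of primes of $K$
above $p$, let $T$ consist of the other primes above $p$, and set
$d_{\Sigma}(K) = \sum_{v \in \Sigma} [K_v:\qp]$.  We call $(K'/K,\Sigma)$
\emph{admissible} if
\begin{enumerate}
  \item[(A1)] no completion of $K'$ at a prime in $T$ contains $\mu_p$, and
  \item[(A2)] $8|Q|\,d_{\Sigma}(K) \le [K:\q]$.
\end{enumerate}
We assume this for the rest of the section.  By (A2), $T$ is nonempty, so
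$\mu_p \not\subset K'$.  For a finite extension $L/K$ linearly disjoint from
$K'$, we write $L' = LK'$.  If $L'/K'$ is a tower of cyclic extensions of
degree $p$, then $(L'/L,\Sigma)$ is again admissible.

Let $F$ be $K$ or $K'$, and let $W$ be a finite $p$-primary $\G_F$-module on
which $\G_{K'}$ acts through a $p$-group.  By (A1), $W^*$ has no nonzero
invariants over the completions of $K'$ at $T$.  Hence
\[ Y(F,W) = H^1_T(\G_F,W^*) \]
is the group of classes in $H^1(\G_F,W^*)$ that are trivial at $T$, and
$Y(K,W) = Y(K',W)^Q$.  By \eqref{pt}, $Y(F,W)$ is dual to
$H^2_{\Sigma}(\G_F,W)$.  The groups $H^i_{\Sigma}(\G_F,W)$ vanish for
$i \neq 1,2$.  If $pW = 0$, the global and local Euler characteristic
formulas give
\begin{equation} \label{euler}
  \dim H^1_{\Sigma}(\G_F,W) - \dim H^2_{\Sigma}(\G_F,W)
  = \bigl(\tfrac{1}{2}[F:\q] - d_{\Sigma}(F)\bigr) \dim W.
\end{equation}

Set $Y = Y(K',\fp)$ and $b = b(K') = \dim Y$.  Let $U$ be the group of
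characters $\G_{K'} \to \fp$ that are trivial at $\Sigma$.  If $h$ is the
number of primes of $K'$ in $\Sigma$, then
$H^1_{\Sigma}(\G_{K'},\fp) \to U$ is surjective with kernel of dimension
$h-1$.  Therefore
\begin{equation} \label{dimU}
  \dim U = b + \tfrac{1}{2}[K':\q] + 1 - d_{\Sigma}(K') - h > b.
\end{equation}

When $S$ is understood, we abbreviate
\[ \HH^i_e(F) = H^i_T(\G_{F,S},\mu_{p^e}). \]
If $u \in U$ is trivial at $S$, then $(u,0)$ defines a class in
$H^1_{\Sigma \cup S}(\G_{K',S},\fp)$.  For $\chi \in H^1(\G_{K',S},\fp)$ and
$\eta \in Y$, let
\[ \beta(\chi,\eta,u) \in \fp \]
be the pairing of $\chi \cup \eta \in \HH^2_1(K')$ with this class.

We record two properties of $\beta$.  First, it is unchanged if $S$ is
enlarged by primes at which $u$ is trivial.  Indeed, it is computed by writing
$\chi \cup \eta \cup u$ as a coboundary on $\G_{K',S}$ and adding local
invariants, and a new prime contributes the invariant of an unramified
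$2$-cocycle.  Second, suppose that $\chi$ is trivial at $\Sigma$ and $\eta$
is trivial at $S$.  Then $\chi \cup \eta$ is locally trivial at
$\Sigma \cup S$, so every lift of $u$ to $H^1_{\Sigma \cup S}$ gives the same
value.  Thus $\beta$ does not depend on the choice of decomposition groups.
If $S$ is $Q$-stable, it follows that
\begin{equation} \label{equiv}
  \beta(g\chi,g\eta,gu) = \beta(\chi,\eta,u) \qquad (g \in Q).
\end{equation}

One auxiliary prime is enough to prescribe $\beta$.

\begin{lemma} \label{cheb}
  Let $U_0$ be a subspace of $U$, let $f$ be a linear form on $U$ vanishing
  on $U_0$, and let $B$ be a bilinear form on $Y \times U_0$.  There are
  infinitely many primes $\lambda$ of $K'$, unramified and of degree one over
  $\q$, with the following properties.
  \begin{enumerate}
    \item[a.] Every class in $Y$ is trivial at $\lambda$, and
    $u(\Fr_{\lambda}) = f(u)$ for all $u \in U$.
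    \item[b.] There is a character $\chi \colon \G_{K',\{\lambda\}} \to \fp$,
    trivial at $\Sigma$, such that $\beta(\chi,\eta,u) = B(\eta,u)$ for all
    $\eta \in Y$ and $u \in U_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $\G = \G_{K'}$, let $\G_1$ be the subgroup fixing $\mu_p$, and
  identify $\mu_p$ with $\fp$ as a group.  Restriction embeds $H^1(\G,\mu_p)$
  and $U$ in $\Hom(\G_1,\fp)$.  Since $\mu_p \not\subset K'$, their images lie
  in distinct eigenspaces for $\G/\G_1$.  The evaluation map
  \begin{equation} \label{eval}
    \G_1 \to H^1(\G,\mu_p)^{\vee} \times U^{\vee}
  \end{equation}
  is therefore surjective.

  Represent the classes in $Y$ by cocycles, chosen linearly.  A tensor
  $z = \sum \eta_i \otimes u_i$ in $Y \otimes U_0$ then gives a $2$-cocycle
  $z(\sigma,\tau) = \sum \eta_i(\sigma)u_i(\tau)$.  Let $R$ be the subspace of
  those $z$ for which this is a coboundary on $\G$, and choose cochains
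  $\phi_z$, linear in $z \in R$, with $d\phi_z = z$.  For
  $\sigma,\tau \in \G_1$ we have
  $\phi_z(\sigma\tau) = \phi_z(\sigma) + \phi_z(\tau) - z(\sigma,\tau)$.
  It follows that $\phi_z(\sigma\gamma) = \phi_z(\sigma) + \phi_z(\gamma)$ for
  $\gamma \in [\G_1,\G_1]$, and that
  \[ \phi_z([\sigma,\tau]) = z(\tau,\sigma) - z(\sigma,\tau). \]
  By the surjectivity of \eqref{eval}, the right side can be made equal to the
  value on $z$ of any pure tensor in $Y^{\vee} \otimes U_0^{\vee}$.  Hence
  every linear form on $R$ is $z \mapsto \phi_z(\gamma)$ for some
  $\gamma \in [\G_1,\G_1]$.

  We may therefore choose $\sigma \in \G_1$ with image $(0,f)$ under
  \eqref{eval} and with $\phi_z(\sigma) = B(z)$ for all $z \in R$.  By the
  Chebotarev density theorem, infinitely many $\lambda$ of degree one have a
  Frobenius element satisfying the same conditions.  These primes satisfy (a).

  Regard the elements of $U_0$ as classes in $H^1_{\{\lambda\}}$.  We claim
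  that $B$ vanishes on the kernel of the cup product
  \begin{equation} \label{cup}
    Y \otimes U_0 \to H^2_{T \cup \{\lambda\}}(\G_{K',\{\lambda\}},\mu_p).
  \end{equation}
  If $z$ is in this kernel, then $z = d\phi$ for a cochain $\phi$ on
  $\G_{K',\{\lambda\}}$ whose restriction to $G_{\lambda}$ is a coboundary.
  This restriction is zero, as $G_{\lambda}$ fixes $\mu_p$.  Let $I$ be the
  kernel of $\G_{K',\{\lambda\}} \to \G$.  Since $z(\sigma,\tau)$ vanishes if
  either argument lies in $I$, the restriction of $\phi$ to $I$ is an
  equivariant homomorphism.  It vanishes on an inertia group at $\lambda$,
  hence on $I$, and so $\phi$ factors through $\G$.  Thus $z \in R$, and
  $\phi - \phi_z$ is a $1$-cocycle on $\G$.  All such cocycles vanish on
  $\Fr_{\lambda}$, so that
  \[ B(z) = \phi_z(\Fr_{\lambda}) = \phi(\Fr_{\lambda}) = 0. \]

  By the claim and \eqref{pt}, $B$ is the composite of \eqref{cup} with the
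  pairing against a class $(\chi,(m_v))$ in
  $H^1_{\Sigma}(\G_{K',\{\lambda\}},\fp)$.  The components at $\Sigma$ of the
  resulting triple cup product are zero, because $u$ vanishes there.  That
  product is therefore $\beta(\chi,\eta,u)$.
\end{proof}

The next lemma describes the behavior of $\HH^1_e$ and $\HH^2_e$ in an
elementary abelian extension.

\begin{lemma} \label{hs}
  Let $F/K'$ be an elementary abelian $p$-extension unramified outside $S$ and
  $p$, with group $C$.  Set $X = \Hom(C,\fp)$ and $\HH = \HH^1_e(F)$.  Then
  $\HH^C = \HH^1_e(K')$, and there is an exact sequence
  \[
    0 \to (\HH/\HH^C)^C \to X \otimes \HH^1_1(K') \xrightarrow{\cup}
    \HH^2_e(K').
  \]
  If the cup product map is injective, then $\HH = \HH^1_e(K')$, and the image
  of that map is the kernel of $\HH^2_e(K') \to \HH^2_e(F)$.
\end{lemma}

\begin{proof}
  As $T$ is nonempty, the groups $\HH^0_e$ vanish.  The Hochschild--Serre
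  spectral sequence then gives $\HH^C = \HH^1_e(K')$ and an exact sequence
  \[ 0 \to H^1(C,\HH) \to \HH^2_e(K') \to \HH^2_e(F). \]
  The vanishing of $\HH^0$ also shows that $\HH^1_1(K')$ is the $p$-torsion
  of $\HH^C$.  Hence $H^1(C,\HH^C) = X \otimes \HH^1_1(K')$, and the kernel of
  $H^1(C,\HH^C) \to H^1(C,\HH)$ is $(\HH/\HH^C)^C$.  The composite map to
  $\HH^2_e(K')$ is the cup product, up to sign.  For $e = 1$ this holds
  because the spectral sequence is one of $H^*(C,\fp)$-modules, and it follows
  for all $e$ by functoriality.  Finally, $(\HH/\HH^C)^C = 0$ forces
  $\HH = \HH^C$, since $C$ and $\HH$ are finite $p$-groups.
\end{proof}

We can now make $b$ small in comparison with the degree.

\begin{prop} \label{small}
  Suppose that $b > 0$.  Let $\Sigma_0 \subseteq \Sigma$, and assume either
  that $Q = 1$ or that $\Sigma_0$ consists of one prime, whose decomposition
  group in $K'/K$ is $Q$.  For any $c > 0$, there is a finite extension $L/K$,
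  linearly disjoint from $K'$, such that $(L'/L,\Sigma)$ is admissible,
  \[ [L:\q] \ge c \cdot b(L') > 0, \]
  and each $v \in \Sigma_0$ lies below a prime of $L$ with completion $K_v$.
\end{prop}

\begin{proof}
  By \eqref{dimU}, we may choose $U_0 \subset U$ of dimension $b$ and a
  perfect pairing $B$ on $Y \times U_0$.  Apply Lemma \ref{cheb} with $f = 0$,
  and let $S$ consist of the $|Q|$ conjugates of $\lambda$.  All of $U$ is
  trivial at $S$, so cup product with $\chi$ is an injection of $Y$ into
  $\HH^2_1(K')$.  In particular $\chi \neq 0$.  Let $F/K'$ be the extension of
  degree $p$ that it cuts out.

  The codimension of $Y$ in $\HH^1_1(K')$ is at most $|S| = |Q|$.  In the
  notation of Lemma \ref{hs} with $e = 1$, we thus have
  $\dim \HH^C \le b + |Q|$ and $\dim (\HH/\HH^C)^C \le |Q|$.  The dimension of
  an $\fp$-representation of a finite $p$-group is at most the order of the
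  group times the dimension of the invariants.  Hence
  \[ \dim \HH^1_1(F) \le b + (p+1)|Q|. \]
  Let $F_1$ be the Galois closure of $F$ over $K$.  It is an elementary
  abelian $p$-extension of $K'$, unramified outside $S$ and $p$ and split
  at $\Sigma$.  The invariants of $\Gal(F_1/F)$ on $\HH^1_1(F_1)$ are
  $\HH^1_1(F)$, so $b(F_1) \le [F_1:F] \dim \HH^1_1(F)$.  This gives
  \begin{equation} \label{ratio}
    \frac{b(F_1)}{[F_1:\q]} \le
    \frac{1}{p} \cdot \frac{b(K')}{[K':\q]} + \frac{2}{[K:\q]}.
  \end{equation}

  If $Q = 1$, let $L = F_1$.  Otherwise, let $L$ be the decomposition field in
  $F_1/K$ of a prime above $\Sigma_0$.  The decomposition group maps
  isomorphically to $Q$.  In either case $L$ is linearly disjoint from $K'$,
  satisfies $L' = F_1$, and has the required completions.  Moreover, $Y$
  injects into $Y(L',\fp)$, so $b(L') > 0$.  On repeating the construction,
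  the degree tends to infinity and the ratio in \eqref{ratio} tends to zero.
\end{proof}

Let $\tilde{U}$ be the group of homomorphisms $\G_{K'} \to \zp$ trivial at
$\Sigma$, and let $U^{\flat} \cong \tilde{U}/p\tilde{U}$ be its image in $U$.
By the \emph{free rank} of a finite $\Lambda$-module, we mean the largest rank
of a free submodule.  Passing to a submodule of codimension $m$ lowers the free
rank by at most $m$, as one sees by intersecting it with
$\fp^s \subseteq \Lambda^s$.  Since $\Lambda$ is self-dual and
self-injective, the same holds on dividing by a submodule of dimension $m$.

\begin{lemma} \label{free}
  The free rank of $U^{\flat}$ is at least $\frac{1}{4}[K:\q] - (|Q|+1)b$.
\end{lemma}

\begin{proof}
  Set $\epsilon = \frac{1}{2}[K:\q] - d_{\Sigma}(K)$, and let $D$ be the dual
  of $H^1_{\Sigma}(\G_{K'},\fp)$.  For a finite $\Lambda$-module $W$, the
  vanishing of $H^0_{\Sigma}$ gives
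  $H^1_{\Sigma}(\G_K,W) = \Hom_{\Lambda}(D,W)$.  Embedding $W$ in an injective
  module, we deduce that $\Ext^1_{\Lambda}(D,W)$ injects into
  $H^2_{\Sigma}(\G_K,W)$.  If $W$ is simple, it is a quotient of $\Lambda$, so
  the right exactness of $H^2_{\Sigma}$ and Shapiro's lemma give
  $\dim H^2_{\Sigma}(\G_K,W) \le b$.

  Let $\Pi_1 \to \Pi_0 \to D \to 0$ be a minimal projective presentation.  By
  the above and \eqref{euler}, every simple $W$ satisfies
  \[
    \dim \Hom_{\Lambda}(\Pi_0,W) \ge \epsilon \dim W, \qquad
    \dim \Hom_{\Lambda}(\Pi_1,W) \le b.
  \]
  Thus $\Lambda^{\epsilon}$ is a summand of $\Pi_0$, and $\Pi_1$ is a summand
  of $\Lambda^b$.  Among the $\fp$-linear combinations of the $\epsilon$
  coordinate maps $\Pi_0 \to \Lambda$, those vanishing on $\Pi_1$ have
  codimension at most $b|Q|$.  Hence $D$, and so also its dual, has free rank
  at least $\epsilon - b|Q|$.

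  The free rank of $U$ is then at least $\epsilon - b|Q| - h$.  As $K'$ has at
  least $\frac{1}{2}[K':\q] + 1$ independent $\zp$-extensions, and
  $\Hom(G_v,\zp)$ has rank $[K'_v:\qp] + 1$, the rank of $\tilde{U}$ is at
  least $\dim U - b$ by \eqref{dimU}.  So $U^{\flat}$ has codimension at most
  $b$ in $U$.  Finally, $\epsilon - h \ge \frac{1}{4}[K:\q]$ by (A2).
\end{proof}

Fix an integer $n \ge 0$, and consider the condition
\begin{equation} \label{large}
  [K:\q] \ge 4\bigl(2n + 7 + (n+1)|Q|\bigr)\, b(K') > 0.
\end{equation}

\begin{prop} \label{chars}
  Assume \eqref{large}, and let $w_1,\ldots,w_n \in H^1(\G_{K'},\fp)$.  There
  are primes $\lambda_1,\ldots,\lambda_{n+3}$ of $K'$, above distinct primes
  of $K$ that split completely in $K'$ and do not divide $p$, and characters
  $\chi_j \colon \G_{K',\{\lambda_j\}} \to \fp$ trivial at $\Sigma$, such that
  the following hold for all $e \ge 1$, with $S$ the set of all conjugates of
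  the $\lambda_j$.
  \begin{enumerate}
    \item[a.] $\HH^1_e(K') = Y(K',\z/p^e)$.
    \item[b.] If $\eta_{j,g}$ and $\eta'_i$ are elements of $Y$ such that
    \[
      \sum_{j=1}^{n+3} \sum_{g \in Q} g\chi_j \cup \eta_{j,g}
      + \sum_{i=1}^n w_i \cup \eta'_i
    \]
    has trivial image in $\HH^2_e(K')$, then every $\eta_{j,g}$ is zero.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $U^{\natural}$ consist of the $u \in U^{\flat}$ with
  $\beta(w_i,\eta,gu) = 0$ for all $i$, all $\eta \in Y$ and all $g \in Q$.
  This is a submodule of codimension at most $nb|Q|$.  By Lemma \ref{free} and
  \eqref{large}, it contains a free module with a basis of elements $u_j$ and
  $u_{j,l}$, where $1 \le j \le n+3$ and $1 \le l \le b$.  Let $U_0$ be the
  submodule generated by the $u_{j,l}$, and let $y_1,\ldots,y_b$ be a basis of
  $Y^{\vee}$.

  Set $\delta_j(g,i) = 1$ if $(g,i) = (1,j)$, and $\delta_j(g,i) = 0$
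  otherwise.  Choose linear forms $f_j$ on $U$ vanishing on $U_0$, and define
  bilinear forms $B_j$ on $Y \times U_0$, so that
  \[
    f_j(gu_i) = \delta_j(g,i), \qquad
    B_j(\eta,gu_{i,l}) = \delta_j(g,i)\, y_l(\eta).
  \]
  Lemma \ref{cheb} provides $\lambda_j$ and $\chi_j$, and we may take the
  $\lambda_j$ above distinct rational primes.  Both $Y$ and $U_0$ are trivial
  at $S$.  The values of the $gu_j$ on the Frobenius elements at $S$ form a
  permutation matrix, so evaluation on these elements is a surjection
  \begin{equation} \label{prim}
    \tilde{U} \to \zp^S.
  \end{equation}

  Let $y \in \HH^1_e(K')$ and $\lambda \in S$.  Choose
  $\tilde{u} \in \tilde{U}$ with value $1$ on $\Fr_{\lambda}$ and trivial at
  the other primes of $S$.  The local invariants of $y \cup \tilde{u}$ vanish
  away from $\lambda$, hence also at $\lambda$ by reciprocity.  This says that
  $y$ is unramified at $\lambda$, and (a) follows.

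  By \eqref{prim}, each $u \in U_0$ has a lift $\tilde{u} \in \tilde{U}$ that
  is trivial at $S$.  So $(u,0)$ is the reduction of a class in
  $H^1_{\Sigma \cup S}(\G_{K',S},\z/p^e)$, and it pairs trivially with the
  kernel of $\HH^2_1(K') \to \HH^2_e(K')$.  In the situation of (b), we obtain
  from \eqref{equiv} and the definition of $U^{\natural}$ that
  \[ \sum_{j,g} B_j(g^{-1}\eta_{j,g},g^{-1}u) = 0 \]
  for all $u \in U_0$.  Taking $u = gu_{j,l}$ gives
  $y_l(g^{-1}\eta_{j,g}) = 0$ for every $l$.
\end{proof}

We call $L/K$ \emph{stable} if it is a tower of cyclic extensions of degree
$p$, linearly disjoint from $K'$, in which $\Sigma$ splits completely, and if
restriction $Y(K',\z/p^e) \to Y(L',\z/p^e)$ is bijective for all $e$.  These
restriction maps are always injective, so each step of a stable tower is
stable.

\begin{lemma} \label{stable}
  \begin{enumerate}
    \item[a.] If \eqref{large} holds, then $K$ has stable extensions of every
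    $p$-power degree, and they again satisfy \eqref{large}.
    \item[b.] Let $L/K$ be stable, and let $W$ be a finitely generated
    $\zp[Q]$-module.  There is an isomorphism
    $t \colon H^2_{\Sigma}(\G_L,W) \to H^2_{\Sigma}(\G_K,W)$ such that
    $t \circ \Res = [L:K]$ and
    \[
      t\bigl(\partial (x_w)_w\bigr) =
      \partial \Bigl(\sum_{w \mid v} x_w\Bigr)_v
    \]
    for any classes $x_w \in H^1(G_w,W)$ at the primes $w \in \Sigma$ of $L$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Apply Proposition \ref{chars} with all $w_i = 0$, and let $L/K$ be cut out
  by the corestriction $\Cor \chi_1$ from $K'$ to $K$.  This character is
  trivial at $\Sigma$.  Its restriction to $K'$ is $\sum_g g\chi_1$, which is
  nonzero by part (b) of the proposition, as $Y \neq 0$.  The proposition and
  Lemma \ref{hs} give $\HH^1_e(L') = Y(K',\z/p^e)$.  Hence $L/K$ is stable of
  degree $p$, and (a) follows by induction.

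  For (b), passage to the limit reduces us to finite $W$.  As $\G_{K'}$ acts
  trivially on $W$, restriction $Y(K',W) \to Y(L',W)$ is bijective.  Taking
  $Q$-invariants, so is $Y(K,W) \to Y(L,W)$.  Let $t$ be the dual map.  The
  two formulas follow from the description of \eqref{pt} by local invariants,
  since restriction from $K$ to $L$ multiplies a sum of local invariants by
  $[L:K]$.
\end{proof}

\section{Proofs of the main results}

We first set up the lifting problem.  Let $E$ be a profinite group with an
open normal subgroup $P$ which is a finitely generated pro-$p$ group.  Set
\[
  Q = E/P, \qquad A = P/[P,P], \qquad \Phi = P^p[P,P], \qquad V = P/\Phi.
\]
Let $a_1,\ldots,a_n \in P$ lift a basis $e_1,\ldots,e_n$ of $V$.  Let
$(K'/K,\Sigma)$ be admissible, with associated surjection
$\bar{\rho} \colon \G_K \to Q$.  Suppose given, for each $v \in \Sigma$, a
homomorphism $r_v \colon G_v \to E$ lifting $\bar{\rho}|_{G_v}$.  Only its
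$P$-conjugacy class will matter.  By restriction and transport of structure,
it determines such a class at every prime above $v$ in a finite extension.

For a closed normal subgroup $N$ of $E$ contained in $P$, a \emph{solution
modulo $N$} is a lift $\rho \colon \G_K \to E/N$ of $\bar{\rho}$ together with
elements $g_v \in P/N$ such that $\rho|_{G_v} = g_vr_vg_v^{-1}$ modulo $N$ for
all $v \in \Sigma$.  Let $N' \subseteq N$ be another such subgroup, with
$N/N'$ abelian.  Choose a continuous set-theoretic lift $\tilde{\rho}$ of
$\rho$ to $E/N'$ and lifts $\tilde{g}_v$ of the $g_v$, and set
\[
  c(\sigma,\tau) = \tilde{\rho}(\sigma)\tilde{\rho}(\tau)
  \tilde{\rho}(\sigma\tau)^{-1}, \qquad
  c_v(\sigma) = \tilde{\rho}(\sigma)
  (\tilde{g}_vr_v(\sigma)\tilde{g}_v^{-1})^{-1}.
\]
Then $(c,(c_v))$ is a cocycle, and changing the lifts changes it by an
arbitrary coboundary.  Its class in $H^2_{\Sigma}(\G_K,N/N')$, the
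\emph{obstruction}, therefore vanishes if and only if the solution lifts to
one modulo $N'$.  By Hermite's theorem, there are only finitely many
solutions modulo an open subgroup.  A solution modulo $1$ thus exists as soon
as there is one modulo every open normal subgroup of $E$ contained in $P$.

A solution modulo a subgroup of $\Phi$ induces a homomorphism
$\G_{K'} \to V$, with coordinates $\omega_1,\ldots,\omega_n$.  We call the
solution \emph{nondegenerate} if the map
\begin{equation} \label{nondeg}
  Y^n \to H^2_T(\G_{K'},\mu_{p^e}), \qquad
  (\eta_i) \mapsto \sum_{i=1}^n \omega_i \cup \eta_i,
\end{equation}
is injective for every $e \ge 1$.

\begin{lemma} \label{lift}
  If there is a nondegenerate solution modulo $[\Phi,P]$, then there is a
  solution modulo $1$.
\end{lemma}

\begin{proof}
  Dividing by an open normal subgroup contained in $\Phi$, we may assume that
  $E$ is finite.  Set $N_0 = \Phi$ and $N_{j+1} = [N_j,P]$.  The subgroups
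  $N_j^{p^i}N_{j+1}$ with $j \ge 1$ and $i \ge 0$ descend from $[\Phi,P]$
  to $1$.  Fix $i$ and $j$, and set
  \[ N = N_j^{p^i}N_{j+1}, \qquad N' = N_j^{p^{i+1}}N_{j+1}. \]
  Given a nondegenerate solution modulo $N$, it suffices to find a solution
  modulo $N'$ that agrees with it modulo $\Phi$.

  Let $J$ be the group of $x \in \Phi$ with $[P,x] \subseteq N$.  It is normal
  in $E$ and contains $N$.  The group $W_0 = N/N'$ is central in $P/N'$ and
  killed by $p$.  For $x \in W = J/N'$, the map $g \mapsto [g,x]$ is therefore
  a homomorphism $P \to W_0$, and it factors through $V$.  In particular, $W$
  is abelian and is an $E/\Phi$-module.  For $x \in N_{j-1}$ and $g \in P$, we
  have $[g,x^{p^i}] \equiv [g,x]^{p^i}$ modulo $N_{j+1}$.  It follows that
  $x^{p^i} \in J$ and that $W_0 = [V,W]$.

  We claim that the map $Y(K,W) \to Y(K,W_0)$ is zero.  It is enough to check
  this over $K'$.  Let $p^e$ kill $W$, and let $\sigma \in \G_{K'}$ act on
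  $W_e = \z/p^e \oplus V$ by
  \[ \sigma(m,a) = \Bigl(m,\ a + m\sum_l \omega_l(\sigma)e_l\Bigr). \]
  For each $x \in W$, the map $(m,a) \mapsto mx + [a,x]$ is a homomorphism of
  $\G_{K'}$-modules $W_e \to W$.  The connecting map
  $Y(K',V) \to H^2_T(\G_{K'},\mu_{p^e})$ of the sequence
  \[ 0 \to \mu_{p^e} \to W_e^* \to V^* \to 0 \]
  is \eqref{nondeg}, up to sign.  So $Y(K',W_e) \to Y(K',V)$ is zero.  The
  image in $Y(K',W_0) = \Hom(W_0,Y)$ of any element of $Y(K',W)$ consequently
  vanishes on $[V,x]$.  As $x$ was arbitrary, the claim follows.

  By duality, $H^2_{\Sigma}(\G_K,W_0) \to H^2_{\Sigma}(\G_K,W)$ is zero.  This
  map takes the obstruction to lifting our solution to $E/N'$ to the
  obstruction to lifting its reduction modulo $J$.  That reduction therefore
  lifts to a solution modulo $N'$, and $J \subseteq \Phi$.
\end{proof}

The obstruction at the abelian stage may have infinite order, so it requires a
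hypothesis.  Set $A_{\q} = A \otimes_{\zp} \qp$.  Since $Q$ is finite, there is
a unique class $\kappa \in H^1(E,A_{\q})$ restricting to the natural map
$P \to A_{\q}$.  Let $o \in H^2_{\Sigma}(\G_K,A)$ be the obstruction to the
existence of a solution modulo $[P,P]$.  Subtracting the coboundary of
$\kappa \circ \tilde{\rho}$ from $(c,(c_v))$ shows that the image of $o$ in
$H^2_{\Sigma}(\G_K,A_{\q})$ is
\begin{equation} \label{ratob}
  \pm \partial (r_v^*\kappa)_{v \in \Sigma}.
\end{equation}
Both theorems of the introduction will be deduced from the following one.

\begin{theorem} \label{general}
  Suppose that there is a class $\xi \in H^1(\G_K,A_{\q})$ such that each
  $v \in \Sigma$ either satisfies $r_v^*\kappa = \xi|_{G_v}$ or splits
  completely in $K'$.  Let $\Sigma_0$ be as in Proposition \ref{small}.  Then
  there exist a finite extension $L/K$, a homomorphism
  $\rho \colon \G_L \to E$, and for each $v \in \Sigma_0$ a prime $w$ of $L$
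  above $v$, such that $L_w = K_v$ and $\rho|_{G_w}$ is conjugate to $r_v$.
\end{theorem}

\begin{proof}
  If $b = 0$, then $H^2_{\Sigma}(\G_K,W) = 0$ for every finite
  $\Lambda$-module $W$.  We may then lift along the descending central
  $p$-series of $P$ and take $L = K$.  Assume that $b > 0$.  Our hypotheses
  persist under base change, so Proposition \ref{small} allows us to assume
  \eqref{large}.

  We first obtain a solution modulo $[P,P]$.  Let $\Sigma_1$ be the set of
  $v \in \Sigma$ with $r_v^*\kappa \neq \xi|_{G_v}$.  These primes split
  completely in $K'$, so both classes are homomorphisms $G_v \to A_{\q}$.
  Choose $m$ such that $p^m > n$ and $p^m\xi|_{G_v}$ takes values in the image
  of $A$ for all $v \in \Sigma_1$.  We may then write
  \begin{equation} \label{average}
    p^m\xi|_{G_v} = r_v^*\kappa + \sum_{i=1}^n \theta_{v,i} \otimes a_i,
    \qquad \theta_{v,i} \in \Hom(G_v,\zp).
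  \end{equation}
  Let $L/K$ be stable of degree $p^m$.  We change the local lifts above each
  $v \in \Sigma_1$ as follows.  At one prime above $v$ we keep $r_v$, at $n$
  others we take the homomorphisms
  $\sigma \mapsto a_i^{\theta_{v,i}(\sigma)}$, and at the rest we take the
  trivial homomorphism.  By \eqref{average},
  \[ \sum_{w \mid v} (r_w^*\kappa - \xi|_{G_w}) = 0 \]
  for every $v \in \Sigma$.  Since $\partial$ kills the localization of $\xi$,
  it follows from \eqref{ratob} and Lemma \ref{stable}b that the obstruction
  $o$ over $L$ has finite order.  By the same lemma, it vanishes over a
  further stable extension.  Each prime of $\Sigma_0$ still lies below a prime
  with the same completion and the original lift.  We may thus assume that
  $K$ satisfies \eqref{large} and has a solution $\rho_0$ modulo $[P,P]$.

  We next make the solution nondegenerate.  Let $w_1,\ldots,w_n$ be the
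  coordinates of the homomorphism $\G_{K'} \to V$ induced by $\rho_0$, and
  apply Proposition \ref{chars}.  Define characters of $\G_{K,S}$ by
  \[
    \psi_1 = \Cor(\chi_1 + \cdots + \chi_{n+1}), \qquad
    \psi_2 = \Cor \chi_{n+2}, \qquad \psi_3 = \Cor \chi_{n+3},
  \]
  and let $L_i/K$ be cut out by $\psi_1,\ldots,\psi_i$.  Set
  \[
    x = \Cor \Bigl(\sum_{j=1}^n \chi_j \otimes e_j\Bigr) \in H^1(\G_{K,S},V),
  \]
  and define characters $\omega_i$ of $\G_{K',S}$ by
  \[
    \sum_{i=1}^n \omega_i \otimes e_i = \sum_{i=1}^n w_i \otimes e_i
    + \sum_{j=1}^n \sum_{g \in Q} g\chi_j \otimes ge_j.
  \]
  The last sum is the restriction of $x$ to $K'$.

  The map
  \begin{equation} \label{inj}
    Y^3 \oplus Y^n \to \HH^2_e(K'), \qquad
    (\nu,\eta) \mapsto \sum_{i=1}^3 \Res \psi_i \cup \nu_i
    + \sum_{i=1}^n \omega_i \cup \eta_i,
  \end{equation}
  is injective for every $e$.  To see this, expand an element of the kernel
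  and use Proposition \ref{chars}b.  The coefficient of $\chi_{n+i}$ is
  $\nu_i$, and the coefficient of $\chi_j$ for $j \le n$ is $\nu_1 + \eta_j$.
  In particular, the $\Res \psi_i$ are linearly independent.  By Proposition
  \ref{chars}a and Lemma \ref{hs}, the tower
  $K \subset L_1 \subset L_2 \subset L_3$ is stable, and the kernel of
  $\HH^2_e(K') \to \HH^2_e(L_3')$ is the image of $Y^3$ under \eqref{inj}.
  Hence cup product with the $\omega_i$ is an injection of
  $Y(L_3',\fp)^n = Y^n$ into $\HH^2_e(L_3')$.

  The class $x$ is trivial at $\Sigma$.  On an inertia group at $\lambda_j$, it
  is equal to $\psi_1 \otimes e_j$ if $j \le n$ and to zero if $j > n$.  Its
  restriction to $L_1$ is therefore unramified outside $p$ and comes from a
  class $x_1 \in H^1_{\Sigma}(\G_{L_1},V)$.  The image of $x_1$ in
  $H^2_{\Sigma}(\G_{L_1},pA)$ under the connecting map of
  $0 \to pA \to A \to V \to 0$ is killed by $p$.  By Lemma \ref{stable}b, it
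  vanishes over $L_2$.  So the restriction of $x_1$ to $L_2$ lifts to
  $H^1_{\Sigma}(\G_{L_2},A)$.  Multiplying $\rho_0$ by a cocycle representing
  this lift, we obtain a solution modulo $[P,P]$ over $L_2$ whose coordinates
  are the restrictions of the $\omega_i$.

  The group $[P,P]/[\Phi,P]$ is a finite $\Lambda$-module.  The obstruction to
  lifting the last solution to one modulo $[\Phi,P]$ is thus killed by $p$ and
  vanishes over $L_3$.  The solution so obtained is nondegenerate, because the
  injection $Y^n \to \HH^2_e(L_3')$ factors through the map \eqref{nondeg} for
  $L_3$.  Lemma \ref{lift} now gives a solution modulo $1$ over $L_3$.
\end{proof}

It remains to construct suitable initial fields.  Given finitely many places
of a number field and \'etale algebras of a common degree over the
completions, there is a field extension of that degree having these algebras
as its completions.  This follows from weak approximation and Krasner's lemma,
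after adding one place at which the algebra is a field.  We refer to it as
\emph{approximation}.

\begin{proof}[Proof of Theorem \ref{several}]
  By approximation, there is a totally imaginary field $K$ of degree at least
  $8\sum [k_i:\qp]$ with distinct primes $v_i$ of completion $k_i$, all other
  primes above $p$ having completion $\qp$.  Then
  $(K/K,\{v_1,\ldots,v_s\})$ is admissible.  Apply Theorem \ref{general} with
  $E = P$, $\xi = 0$ and $\Sigma_0 = \Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
  Set $E = \Gal(\tilde{k}/k)$, and let $r \colon G_k \to E$ be the projection.
  Choose an open normal pro-$p$ subgroup $P$, with fixed field $k'$.  Then $P$
  is finitely generated, being a quotient of $G_{k'}(p)$, and
  $Q = \Gal(k'/k)$.

  By approximation, there is a totally real field $K_0$ of degree at least
  $8|Q|[k:\qp]$ with a prime $v_0$ of completion $k$, all other primes above
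  $p$ having completion $\qp$.  Set $\Sigma = \{v_0\}$, and let $T$ consist of
  these other primes.  Choose an extension of $K_0$ with completion $k'$ at
  $v_0$ which is split at $T$ and at the real places.  Let $K_1'$ be the
  compositum of its Galois closure over $K_0$ with an imaginary quadratic field
  in which $p$ splits.  Then $K_1'$ is a CM field in which no prime above $p$
  is fixed by complex conjugation.  Fix a prime $w$ of $K_1'$ above $v_0$, let
  $K_1$ be its decomposition field over $K_0$, and let $v$ be the prime of
  $K_1$ below $w$.  The field $K_1$ is totally imaginary, and $K_1'/K_1$ has
  group $Q$ and completion $k'/k$ at $w$.

  We claim that the restriction map
  \begin{equation} \label{cm}
    \Hom(\G_{K_1'},\qp) \to \Hom(G_w,\qp)
  \end{equation}
  is surjective.  By class field theory, its source is the space of
  homomorphisms to $\qp$ from the product of the local unit groups above $p$
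  that vanish on the global units.  As $K_1'$ is a CM field, this space
  contains every homomorphism on which complex conjugation acts by $-1$.
  These realize all homomorphisms on the units at $w$, and it remains to find
  a nonzero unramified character in the image.  Let $t \in T$ be a prime of
  $K_1'$, and consider the homomorphism $a \mapsto \log_t(a/\bar{a})$, where
  $\log_t$ is the $p$-adic logarithm of the component at $t$.  The
  corresponding global character is unramified at $w$.  Let $\alpha$ generate
  a positive power of the ideal $w$.  By reciprocity, the component at $w$ of
  this character takes the value $-\log_t(\alpha/\bar{\alpha})$ on $\alpha$.
  This is nonzero, since $\alpha/\bar{\alpha}$ is a unit at $t$ and is not a
  root of unity.  The claim is proved.

  Tensoring \eqref{cm} with $A_{\q}$ and taking $Q$-invariants, we find a class
  $\xi \in H^1(G_{K_1},A_{\q})$ with $\xi|_{G_v} = r^*\kappa$, whose
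  restriction to $K_1'$ is unramified outside $p$.

  By approximation, choose $K/K_1$ of degree $|Q|$ which is split at $v$ and
  at $T$, and which has the same completed algebra as $K_1'/K_1$ at every other
  prime that lies in $\Sigma$ or ramifies in $K_1'$.  Set $K' = KK_1'$.  As $v$
  splits in $K$, the extension $K'/K$ has group $Q$.  It is unramified outside
  $p$, and $(K'/K,\Sigma)$ is admissible.  The primes of $\Sigma$ not above $v$
  split completely in $K'$, and we give them the trivial lift.  We give the
  primes above $v$ the lift $r$, and we let $\Sigma_0$ consist of one of them.

  Theorem \ref{general} now provides a number field $L$ with a prime of
  completion $k$ and a homomorphism $\rho \colon \G_L \to E$ which, after
  conjugation, restricts to $r$ on $G_k$.  Let $M$ be the fixed field of its
  kernel.  Since $r$ is surjective, $M \otimes_L k$ is a field, namely
  $\tilde{k}$.
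\end{proof}

\begin{proof}[Proof of Corollaries \ref{functor} and \ref{retract}]
  For the first, apply Theorem \ref{descent} to the maximal pro-$p$ extension
  $\tilde{k}$ of $k'$.  The representations in question are those of
  $E = \Gal(\tilde{k}/k)$, and the functor is pullback by the surjection
  $\G_L \to E$.  If $k'$ is the field cut out by a mod $p$ representation of
  $G_k$, then its universal framed deformation factors through $E$.  The
  pullback of this deformation defines a map from the global deformation ring
  to the local one, left inverse to the map given by restriction.

  For the second, apply Theorem \ref{several} with $P$ the free product and
  $r_i$ the natural maps.  The composite $P \to \Gal(\Omega_L/L) \to P$ is the
  identity on the Frattini quotient.  It is therefore surjective, and so an
  automorphism, as $P$ is finitely generated.
\end{proof}

\section{The field of definition}

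We close with some remarks on the fields $L$ that can occur in Theorem
\ref{descent}.  Say that $\tilde{k}/k$ \emph{descends} to a number field $L$
dense in $k$ if there is an extension $M/L$ as in that theorem.

\begin{prop}
  Let $\tilde{k}/k$ be as in Theorem \ref{descent}.
  \begin{enumerate}
    \item[a.] The extension descends to every sufficiently large number field
    contained in $k$.
    \item[b.] If $\tilde{k}$ contains the maximal pro-$p$ extension of $k$ and
    descends to $L$, then $L$ has at least two primes above $p$.  If
    Leopoldt's conjecture holds for $L$ and $p$, then $L$ has at least
    $[k:\qp]$ complex places.
  \end{enumerate}
\end{prop}

\begin{proof}
  If $\tilde{k}/k$ descends to $L$ and $L \subseteq L_1 \subset k$, then
  $M \otimes_L L_1$ is a descent to $L_1$.  This gives (a).  In (b), the field
  $L$ has at least $[k:\qp] + 1$ independent $\zp$-extensions, because $k$
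  does.  The number of these is at most $[L:\q]$, so $[L:\q] > [k:\qp]$.
  Under Leopoldt's conjecture, it is one more than the number of complex
  places.
\end{proof}

For instance, the maximal pro-$p$ extension of $\qp(\zeta_p)$ never descends
to $\q(\zeta_p)$, but it descends to a finite extension of $\q(\zeta_p)$
whether or not $p$ is regular.  The change of base is thus essential, and our
method says nothing about Greenberg's conjecture or the other questions of
\cite{sharifi} for $\q(\zeta_p)$ itself.

Two cases are left open.  The first is $p = 2$, for which (A1) cannot hold.
The second is the full analogue of the theorem of Katz and Gabber, in which
$\tilde{k}$ would be an algebraic closure of $k$ and $M/L$ would be allowed to
ramify anywhere.  The group $G_k$ is the inverse limit of the groups covered by
Theorem \ref{descent}, but our field $L$ depends on the finite quotient $Q$,
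and our argument gives no means of removing this dependence.

\end{document}
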